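\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
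\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\title[Partial desingularizations with optimal stabilizers]{Partial desingularizations of good moduli spaces with optimal stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a smooth complex Artin stack with a properly stable good moduli space $M$. Kirwan's procedure, as extended by Edidin--More and Edidin--Rydh, replaces $\X$ by a smooth Deligne--Mumford stack that is proper over $M$, but it may create stabilizers that are not needed. When the generic stabilizer of $\X$ is trivial, we determine the integers $n$ for which such a partial desingularization exists with all stabilizers killed by $n$. The only obstruction is the lifting of finitely many arcs of $M$ to an $n$-th root stack, and when it vanishes one saturated blowup suffices. These integers form an additive semigroup, every semigroup of positive integers occurs, and the greatest common divisor is given by a formula in the automorphism groups of polystable points. For semistable bundles of rank $r$ and degree $d$ on a curve, the optimal exponent is $h=\gcd(r,d)$, while that of Kirwan's stack is divisible by $\lcm(1,\dots,h)$.
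\end{abstract}

\maketitle

\section{Introduction}

When a reductive group acts on a smooth projective variety, strictly semistable points usually make the quotient very singular. If stable points exist, Kirwan's blowups \cite{Kir} leave only finite quotient singularities. Edidin and More \cite{EM} recast her steps as Reichstein transforms. They asked whether a smooth Artin stack $\X$ with good moduli space $M$ has a \emph{partial desingularization}: a smooth Deligne--Mumford stack $\X'$, proper over $M$, with a birational morphism to $\X$. They constructed one for toric stacks \cite[Theorem 5.2]{EM}, and Edidin and Rydh \cite{ER} constructed one whenever $\X$ has a properly stable point.

These theorems leave open how far $\X'$ must be from a variety. Kirwan's procedure can create a stabilizer of any prime order from an action of $\Gm$, even when no stabilizer is needed. Destackification \cite{BR} removes the stabilizers, but it loses the morphism to $\X$, which in a moduli problem is the universal family. So we ask for which $n$ there is a partial desingularization whose stabilizers are all killed by $n$. The case $n=1$ asks for a resolution of $M$ that maps to $\X$.

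Our main result (Theorem \ref{thm.main}) answers this when $\X$ is properly stable with trivial generic stabilizer. Such a partial desingularization exists if and only if arcs in $M$ lift to $\X$ over the $n$-th root stack. It is enough to test one arc for each boundary divisor of one resolution of $M$. When the condition holds, $\X'$ can be taken to be a single saturated blowup of $\X$, with abelian stabilizers and simple normal crossings boundary.

We then describe the set $\Exp(\X)$ of these integers (Theorem \ref{thm.index}). It is closed under addition, and no other restriction holds, even for toric stacks. Its greatest common divisor depends only on the automorphism groups of polystable points, and not on their actions on slices. For example, suppose that the closed points of $\X$ have connected stabilizers of rank at most $\rho$. Then all primes $p>\rho+1$ can be avoided at once, and this bound is sharp (Corollary \ref{cor.primes}). For vector bundles on a curve, the exponent drops from a multiple of $\lcm(1,\dots,h)$ to the optimal value $h$ (Theorem \ref{thm.bundles}).

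The technical tool is Theorem \ref{thm.technical}. It decides when a rational map from a smooth Deligne--Mumford stack to $\X$ becomes a morphism after ordinary blowups, which create no new stabilizers. It allows any finite generic stabilizer, and it determines which compactifications of the whole stable locus can be blown up to partial desingularizations (Corollary \ref{cor.class}). We work only in characteristic zero. Our construction is not canonical, and Example \ref{ex.quadric} shows that no optimal construction can be.

Several ingredients come from earlier work. Arcs lift after \emph{some} root by Bresciani--Vistoli \cite{BV} for proper tame stacks, and by Bejleri--Inchiostro--Satriano \cite{BIS} for good moduli spaces; the latter also bound the root needed for a torsor under a reductive group. Viewing the lifts as a convex subset of a building is due to Groechenig--Wyss--Ziegler \cite{GWZ}. Over a base of higher dimension, Bejleri--Elmanto--Satriano \cite{BES} extend rational maps to $\X$ after an alteration, and Toma \cite{Tom} proves a version of Langton's theorem for sheaves. Lemma \ref{lem.purity} is a variant of the purity theorems of Colliot-Th\'el\`ene--Sansuc \cite{CTS} and Guo--Liu \cite{GL}. The passage from valuations to blowups follows Temkin's relative Riemann--Zariski spaces \cite{Tem}.

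\section{Good moduli spaces and models}

\subsection{Standing assumptions}
We work over $\CC$, and all rings contain $\CC$. Stacks have affine diagonal. They are of finite type, apart from those built from spectra of the local rings and fields below. \'Etale morphisms of stacks are taken to be representable, separated and of finite type. Functorial resolution and principalization \cite[Chapter 3]{Kol} commute with \'etale morphisms, so they apply to Deligne--Mumford stacks.

\subsection{Good moduli spaces}
Let $\pi\colon\X\to M$ be a good moduli space \cite{Alp}. By \cite[Theorem 6.1]{AHR}, $M$ has a Nisnevich cover by affine schemes over which $\X$ has the form $[X/\GL_N]$ with $X$ affine. We call these \emph{quotient charts}.

A point $x\in\X(\kappa)$ over a field is \emph{polystable} if it is closed in $\X\times_M\Spec\kappa$. Its automorphism group is then reductive. A point is \emph{properly stable} if it has finite stabilizer and is the only point of its fiber. The properly stable points form an open Deligne--Mumford substack $\X^s$, which is proper over its open image in $M$ \cite{ER}. We call $\X$ properly stable if $\X^s$ is dense.

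The \emph{saturated blowup} of $\X$ along an ideal $I$ is the open substack of the blowup where, locally on $M$, some section of some $\pi_*(I^l)$ with $l>0$ generates $I^l\cO$. Its good moduli space is $\operatorname{Proj}\bigoplus\pi_*(I^l)$. For a smooth center in a smooth stack it is the Reichstein transform \cite{ER}.

\subsection{Extensions and lattices}
Until the end of Section \ref{sec.technical} we fix a smooth Deligne--Mumford stack $\Y$ over $M$, a dense open substack $U\subset\Y$, and an $M$-morphism $f\colon U\to\X$.

\begin{definition}
Let $T$ be a stack over $\Y$ in which the inverse image $T_U$ of $U$ is schematically dense. An \emph{extension of $f$ over $T$} is an $M$-morphism $T\to\X$, together with an isomorphism between its restriction to $T_U$ and $f$. We write $\cL(T)$ for the set of isomorphism classes of extensions.
\end{definition}

Extensions have no automorphisms, because $\X$ has separated diagonal. Hence $\cL$ is a sheaf for the \'etale topology. In particular, $\cL([T/\Delta])=\cL(T)^\Delta$ for a finite group $\Delta$ acting on $T$ over $\Y$.

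Call a scheme $T$ over $\Y$ \emph{small} if $T\to M$ lifts to a quotient chart, and fix such a lift. Then $f$ gives a vector bundle $\cF$ of rank $N$ on $T_U$. A \emph{lattice} is a vector bundle on $T$ identified with $\cF$ over $T_U$. A local basis of a lattice turns $f$ into a morphism $T_U\to X$. The lattice is \emph{admissible} if these morphisms extend across $T$. Thus $\cL(T)$ is the set of admissible lattices.

A quasi-compact open $j\colon T^\circ\hookrightarrow T$ is \emph{big} if $j_*\cO_{T^\circ}=\cO_T$.

\begin{lemma}\label{lem.hartogs}
Let $T^\circ\subset T$ be big. An extension over $T^\circ$ has at most one prolongation to $T$, and its existence can be checked \'etale locally. If $T$ is small, a lattice that is admissible over $T^\circ$ is admissible.
\end{lemma}
\begin{proof}
A lattice is the direct image of its restriction to $T^\circ$, and a morphism from $T^\circ$ to an affine scheme extends uniquely to $T$. This gives the last assertion and, by the sheaf property, uniqueness. Uniqueness provides the descent data for local prolongations.
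\end{proof}

\subsection{Models}
\begin{definition}
A \emph{model} of $\Y$ is a blowup $\Y'\to\Y$ along an ideal trivial on $U$, such that $\Y'$ is smooth and $\Y'\smallsetminus U$ is a simple normal crossings divisor. We say that $f$ is \emph{resolvable} on $\Y$ if $\cL(\Y')\neq\emptyset$ for some model $\Y'$.
\end{definition}

A model of a model is a model. Every ideal trivial on $U$ becomes invertible on a model obtained by blowing up smooth centers disjoint from $U$. So the models form a directed system, in which those of the latter kind are cofinal. We use the same language for stacks $T$ \'etale over $\Y$, with $T_U$ in place of $U$.

\begin{lemma}\label{lem.dominate}
Let $T\to\Y$ be \'etale, and let $I\subset\cO_T$ be an ideal trivial on $T_U$. Then $I$ becomes invertible on $T\times_\Y\Y'$ for some model $\Y'$ of $\Y$. Hence every model of $T$ is dominated by the pullback of a model of $\Y$.
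\end{lemma}
\begin{proof}
By Zariski's main theorem, $T$ is a dense open substack of a normal stack $\overline T$ finite over $\Y$. Let $\overline I$ be the ideal of the schematic closure of $V(I)$. It is trivial over $U$.

On a connected affine \'etale chart $\Spec A$ of $\Y$, let $J\subset A$ be generated by the norms $\Nm(b)$ for $b\in\overline I$. If $b_1,\dots,b_m$ generate $\overline I$ as an $A$-module, then $J$ is generated by the coefficients of the polynomial $\Nm(\sum z_ib_i)$, since $\CC$ is infinite. So $J$ commutes with \'etale base change and defines an ideal on $\Y$. It is trivial on $U$.

Choose a model $\Y'$ on which $J$ is invertible. At a point $y$ of $\Spec A\times_\Y\Y'$, the ideal $J\cO_y$ is generated by one element $\Nm(b)$. For $b'\in\overline I$, the characteristic polynomial of $b'/b$ is $\Nm(zb-b')/\Nm(b)$, which lies in $\cO_y[z]$. Hence $b'/b$ is integral over $\cO_y$. Since $T\times_\Y\Y'$ is normal, $b$ generates $I$ at all of its points over $y$.
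\end{proof}

\section{Blowups and extensions in codimension one}\label{sec.technical}

\begin{definition}
For each $k$, the points of $\Y$ with stabilizer of order $k$ form a locally closed subset. A \emph{stratum} of $\Y$ is the normalization $\cS$ of the closure of an irreducible component of one of these subsets. If $\cS$ meets $U$, we say that $f$ \emph{extends in codimension one} on $\cS$ if $\cL(\cS^\circ)\neq\emptyset$ for some open $\cS^\circ\subset\cS$ whose complement has codimension at least two.
\end{definition}

\begin{theorem}\label{thm.technical}
The morphism $f$ extends after a sequence of blowups of $\Y$ along smooth centers disjoint from $U$ if and only if it extends in codimension one on every stratum that meets $U$.
\end{theorem}

The proof is completed in Section \ref{subsec.proof}. If $U$ is an algebraic space, the condition concerns only the divisors of $\Y$. In general the smaller strata cannot be ignored.

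\begin{example}
Let $v$ be the tautological section of $\cO^3$ on $\A^3\smallsetminus0$. The bundle $\cO^3/\cO v$ has an $\SL_3$-invariant volume form. Let the quaternion group $Q_8\subset\SL_2$ act on the first two coordinates, and put $\Y=[\A^3/Q_8]$. We obtain a morphism $f$ to $B\SL_2$, defined away from the origin. On the $z$-axis the bundle is the standard representation, with $z$ times the standard volume form. Near $z=0$, each $Q_8$-stable lattice is $z^k$ times the standard one, so the form has odd order on it. Hence $f$ does not extend along the axis, and no blowup supported at the origin resolves it.
\end{example}

\subsection{Gluing}

\begin{lemma}\label{lem.mix}
Let $U\subset\Y_1\subset\Y$ be open, let $f_1\in\cL(\Y_1)$, and suppose that there is an $f_2\in\cL(\Y)$. Then on some model $\Y'$, the pullback of $f_1$ prolongs to all of $\Y'$.
\end{lemma}
\begin{proof}
We may assume that $\Y\smallsetminus U$ is a divisor. Choose an \'etale cover $S\to\Y$ by a small affine scheme, on which this divisor has an equation $t$ and the lattice $\Lambda_2$ of $f_2$ is free. Over $\Y_1$, the lattice $\Lambda_1$ of $f_1$ satisfies $t^c\Lambda_1\subset\Lambda_2$ for some $c$. Extend $t^c\Lambda_1$ to a coherent subsheaf of $\Lambda_2$ on $S$, and write it as the image of a matrix $\varphi$. The ideals of minors of $\varphi$ of sizes $1,\dots,N$ are trivial over $U$. By Lemma \ref{lem.dominate}, they become invertible on $S'=S\times_\Y\Y'$ for some model $\Y'$.

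Let $\Y_1'\subset\Y'$ be the inverse image of $\Y_1$, and let $D$ be the union of the boundary components of $\Y'$ that meet $\Y_1'$. The open substacks $\Y_1'$ and $\Y'\smallsetminus D$ intersect in $U$, and their union is big. Glue $f_1$ on the first to $f_2$ on the second. By Lemma \ref{lem.hartogs}, it is enough to prolong the result locally on $S'$.

Since its ideals of minors are invertible, $\varphi$ locally has a Smith normal form. So there is a basis $e_j$ of $\Lambda_2$ such that $\Lambda_1$ has basis $m_je_j$ over $\Y_1'$, where the $m_j$ are Laurent monomials in equations of the boundary components. Delete from each $m_j$ the factors belonging to components not in $D$. The resulting vectors span a lattice that equals $\Lambda_1$ over $\Y_1'$ and $\Lambda_2$ off $D$. It is admissible by Lemma \ref{lem.hartogs}.
\end{proof}

An \'etale morphism $T\to\Y$ is \emph{split} at a point $y$ if it has a section over the residual gerbe of $y$. It then has a section over a dense open substack of the reduced closure of $y$.

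\begin{proposition}\label{prop.local}
Suppose that the \'etale morphism $T\to\Y$ is split at every point. If $f$ is resolvable on $T$, then it is resolvable on $\Y$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.dominate} we may pass to a model of $\Y$ and assume that $\cL(T)\ne\emptyset$. By noetherian induction there are open substacks $U=U_0\subset\dots\subset U_m=\Y$ such that $T$ has a section over each $Z_i=(U_i\smallsetminus U_{i-1})_{\mathrm{red}}$. Remove from $T|_{U_i}$ the complement of this section in $T|_{Z_i}$. This gives an \'etale morphism $T_i\to U_i$ that is an isomorphism over $Z_i$, with $\cL(T_i)\neq\emptyset$. All these data pull back to models of $\Y$.

Suppose that $f$ has an extension over $U_{i-1}$. By Lemmas \ref{lem.mix} and \ref{lem.dominate}, after passing to a model of $\Y$, its pullback to $T_i|_{U_{i-1}}$ prolongs to $T_i$. The stack $T_i\times_{U_i}T_i$ is covered by the diagonal and the part over $U_{i-1}$. So the two extensions glue to one over $U_i$. We conclude by induction on $i$.
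\end{proof}

\subsection{Valuation rings}
Let $V$ be a valuation ring of finite rank with fraction field $K$. Let $W$ be an irreducible scheme, smooth and of finite type over $V$. Its underlying space is noetherian. Suppose that $W$ is a small scheme over $\Y$ with $W_U\neq\emptyset$. Call an open $\Omega\subset W$ \emph{thick} if it contains $W_U$, the generic points of all fibers over $\Spec V$, and the points of codimension one in $W_K$.

\begin{lemma}\label{lem.purity}
A thick open $\Omega$ is big. Every extension over $\Omega$ prolongs to an open set that contains all points of codimension at most one in each fiber, and all points of codimension at most two in $W_K$.
\end{lemma}
\begin{proof}
We may assume that $W=\Spec B$. A function on $\Omega$ extends to the normal scheme $W_K$, so it has the form $b/a$ with $b\in B$ and $0\ne a\in V$. The image of $b$ in $B/aB$ vanishes on $\Omega$. Since $\Omega$ is dense in each of the reduced fibers, it is schematically dense in $\Spec B/aB$ by \cite[11.10.10]{EGA}. Thus $b\in aB$, and $\Omega$ is big.

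A finitely generated $B$-module without $V$-torsion is $V$-flat, hence finitely presented \cite[Tag 053E]{Sta}. Let $\Lambda$ be an admissible lattice on $\Omega$, and extend $\Lambda^\vee$ to such a module $Q$. Dualizing a presentation of $Q$ gives an exact sequence
\[
0\to Q^\vee\to B^m\to C\to0,\qquad C\subset B^{m'}.
\]
The module $C$ is $V$-flat and finitely presented, and therefore so is $Q^\vee$. On each fiber $Q^\vee$ injects into a free module, so it is free at the points of codimension at most one of the fiber. On $W_K$ it is reflexive, so it is free in codimension at most two. By the fiberwise criterion for flatness \cite[11.3.10]{EGA}, $Q^\vee$ is locally free near all these points. On its locally free locus it is a lattice prolonging $\Lambda$, and it is admissible by Lemma \ref{lem.hartogs}.
\end{proof}

For the rest of this subsection, assume that $f$ extends in codimension one on every stratum that meets $U$. Let $[Y/\Gamma]\to\Y$ be \'etale, with $\Gamma$ finite and $Y$ small and affine.

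\begin{lemma}\label{lem.fixed}
Let $F$ be a connected component of the fixed locus $Y^H$ of a subgroup $H\subset\Gamma$, with $F_U\ne\emptyset$. Let $\Delta\subset\Gamma$ be a subgroup preserving $F$. Then $f$ has a $\Delta$-invariant extension over a $\Delta$-stable big open subset of $F$.
\end{lemma}
\begin{proof}
The variety $F$ is smooth. Let $y\in\Y$ be the image of a general closed point of $F$, and let $\cS$ be a stratum for the order $|\Aut(y)|$ whose image contains that of $F$. Since $[Y/\Gamma]\to\Y$ is representable, $H$ embeds in $\Aut(y)$. Linearizing the actions gives
\[
\dim\cS\le\dim(T_y\Y)^{\Aut(y)}\le\dim(T_y\Y)^H=\dim F.
\]
As $F\to\Y$ is quasi-finite, equality holds, and $[F/\Delta]\to\Y$ lifts to a dominant quasi-finite morphism to $\cS$. Pull back the extension over $\cS^\circ$.
\end{proof}

\begin{proposition}\label{prop.valuation}
Let $u\in Y_U$, and let $V$ be a valuation ring of $K=\CC(u)$ with a center on $Y$. Let $\Delta\subset\Gamma$ be a subgroup preserving $u$ and $V$. Then $\cL(\Spec V)^\Delta\neq\emptyset$.
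\end{proposition}
\begin{proof}
The ring $V$ has finite rank, since $K$ is finitely generated. Let $H$ be the kernel of the action of $\Delta$ on $K$, and let $F$ be the component of $Y^H$ containing $u$. Put $d=\dim F$. The group $\Delta/H$ acts diagonally on $F\times\Spec V$, which we regard as a scheme over $\Y$ through $F$. The graph of $\Spec V\to F$ is an invariant section $\sigma$ over $V$. Let $\mathfrak a$ be its ideal.

Average a $V$-linear splitting of $\mathfrak a\to\mathfrak a/\mathfrak a^2$ over $\Delta$. This gives a $\Delta$-stable free submodule $P\subset\mathfrak a$ of rank $d$ that maps isomorphically to $\mathfrak a/\mathfrak a^2$. Since $\Delta/H$ acts faithfully on $K$, Galois descent gives a basis of $P\otimes K$ consisting of invariant vectors. Intersecting the corresponding flag with $P$ gives a $\Delta$-stable complete flag of direct summands $0=P_0\subset\dots\subset P_d=P$.

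Let $W_0\subset F\times\Spec V$ be the open set on which the morphism to $\Spec\operatorname{Sym}_VP$ is \'etale. It contains $\sigma$. Let $W_j$ be the connected component containing $\sigma$ of the zero scheme of $P_j$ in $W_0$. Then $W_j$ is $\Delta$-stable and smooth over $V$ of relative dimension $d-j$. It is normal and connected, hence irreducible, and $(W_j)_U\ne\emptyset$. Moreover $W_d=\Spec V$.

We claim that each $W_j$ has an invariant extension over a $\Delta$-stable thick open set. For $j=0$, pull back the extension given by Lemma \ref{lem.fixed}. Given the claim for $j$, prolong the extension to the largest possible open set $\Omega'\subset W_j$. By uniqueness, $\Omega'$ and the prolongation are invariant. By Lemma \ref{lem.purity}, $\Omega'\cap W_{j+1}$ is thick in $W_{j+1}$. This proves the claim. Finally, the only thick open subset of $W_d$ is $W_d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.technical}}\label{subsec.proof}
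Suppose that $f$ extends over a model, and let $\cS$ be a stratum meeting $U$. The ideal defining the model is invertible on $\cS$ outside codimension two. There $\cS\to\Y$ lifts to the model, so $f$ extends.

Conversely, assume the condition on strata. We must show that $f$ is resolvable.

\emph{Step I: Reduction to $[Y/\Gamma]$.} We use the construction of \cite[Chapter 6]{LMB}. Given $y\in\Y$, choose an \'etale morphism $S\to\Y$ from a small affine scheme, of degree $m>0$ over the residual gerbe of $y$. Let $Y$ be the open and closed locus of $m$-tuples of distinct points in the $m$-fold fiber product of $S$ over $\Y$. Let $\Gamma$ be the symmetric group. Then $Y$ is small and affine, and $[Y/\Gamma]\to\Y$ is \'etale and split at $y$. By noetherian induction and Proposition \ref{prop.local}, it suffices to resolve $f$ on each such $[Y/\Gamma]$.

\emph{Step II: The limit of the models.} Let $\mathfrak Y=\varprojlim Y'$, where $[Y'/\Gamma]$ runs over the models of $[Y/\Gamma]$. Fix a point $\xi=(\xi')$ of $\mathfrak Y$ that does not lie over $U$. Let $\Delta\subset\Gamma$ be its stabilizer, let $O=\varinjlim\cO_{Y',\xi'}$, and let $t\in O$ be an equation for the boundary of one model. By Lemma \ref{lem.dominate}, every finitely generated ideal of the local domain $O$ that contains a power of $t$ is principal.

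Put $\fp=\bigcap_kt^kO$. The ideal $(a,t^k)$ is generated by $a$ or by $t^k$, so every $a\in O\smallsetminus\fp$ divides a power of $t$. Also $t\fp=\fp$. Hence $O[1/t]$ is local with maximal ideal $\fp$. It is the local ring of a point $u\in Y_U$, since the models are isomorphisms over $U$. Of any two elements of $O\smallsetminus\fp$, one divides the other. So $V=O/\fp$ is a valuation ring of $\CC(u)$, with $V[1/t]=\CC(u)$, and $O$ is the inverse image of $V$ in $O[1/t]$.

The restriction map $\cL(\Spec O)\to\cL(\Spec V)$ is bijective. Indeed, every lattice over $O$ contains $\fp\cF$, so it is the inverse image of its reduction. Conversely, lifts of a basis of a lattice over $V$ span a lattice over $O$. Finally, an $O[1/t]$-point of the affine scheme $X$ is an $O$-point exactly when its reduction is a $V$-point. Proposition \ref{prop.valuation} therefore gives a $\Delta$-invariant extension over $O$.

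\emph{Step III: Spreading out.} The ring $O$ is the direct limit of the coordinate rings of the $\Delta$-stable affine open neighborhoods $Y_\xi\subset Y'$ of the points $\xi'$. The admissible lattice and its invariance descend to one such $Y_\xi$. Passing to a higher model, we may assume that $\Delta$ is the stabilizer of $\xi'$. Then $T_\xi=[Y_\xi/\Delta]\to[Y'/\Gamma]$ is \'etale and split at the image of $\xi'$, and $\cL(T_\xi)\neq\emptyset$. If $\xi$ lies over $U$, take $T_\xi=[Y_U/\Gamma]$.

Each $T_\xi$ is split at all points of a constructible set containing $\xi'$. As a limit of spectral spaces along surjective spectral maps, $\mathfrak Y$ is compact in the constructible topology and surjects onto each $Y'$. So finitely many of the $T_\xi$, pulled back to a common model, give an \'etale morphism that is split at every point. Proposition \ref{prop.local} completes the proof. \qed

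\section{Partial desingularizations with prescribed exponent}

From now on $\X$ is smooth, irreducible and properly stable. In particular $M$ is normal.

\begin{definition}
A \emph{partial desingularization} of $\X$ is a morphism $\X'\to\X$ that is an isomorphism over a dense open substack, where $\X'$ is a smooth irreducible Deligne--Mumford stack proper over $M$.
\end{definition}

The coarse space of $\X'$ is then proper and birational over $M$. Repeated Reichstein transforms along the locus of stabilizers of maximal dimension give a partial desingularization \cite{Kir,EM,ER}, which we call \emph{Kirwan's stack}. Applying Theorem \ref{thm.technical} to the inclusion of the stable locus gives a description of all the others, up to blowup.

\begin{corollary}\label{cor.class}
Let $U\subset\X^s$ be a dense open substack. Let $\Y$ be a smooth Deligne--Mumford stack, proper over $M$, containing $U$ as a dense open substack. Then $\Y$ can be blown up along smooth centers disjoint from $U$ to a partial desingularization extending $U\to\X$ if and only if $U\to\X$ extends in codimension one on every stratum of $\Y$ that meets $U$. \qed
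\end{corollary}

For the rest of the paper we assume that the generic stabilizer of $\X$ is trivial. Let $U\subset\X^s$ be the locus of trivial stabilizers, which we identify with its open image in $M$.

\begin{definition}
An \emph{arc} is a morphism $\gamma\colon\Spec\kappa[[t]]\to M$, with $\kappa$ a field, whose generic point maps to $U$. Put $\cD_n=[\Spec\kappa[[t^{1/n}]]/\mu_n]$. We write $S(\gamma)$ for the set of $n\geq1$ such that $\Spec\kappa((t))\to U\subset\X$ extends to an $M$-morphism $\cD_n\to\X$.
\end{definition}

Choose a resolution $Y\to M$ that is a blowup with center disjoint from $U$, such that $Y\smallsetminus U$ is a simple normal crossings divisor $D_1\cup\dots\cup D_k$. The completion of $Y$ at the generic point of $D_i$ is an arc $\gamma_i$. We can now state the main result.

\begin{theorem}[Optimal partial desingularization]\label{thm.main}
Let $\X$ be a smooth, irreducible, properly stable Artin stack with good moduli space $M$ and trivial generic stabilizer. For $n\ge1$ the following are equivalent.
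\begin{enumerate}
\item[(a)] $\X$ has a partial desingularization whose stabilizers are all killed by $n$.
\item[(b)] $n\in S(\gamma)$ for every arc $\gamma$.
\item[(c)] $n\in S(\gamma_i)$ for $i=1,\dots,k$.
\item[(d)] Some saturated blowup $\X'$ of $\X$, with center disjoint from $U$, is a partial desingularization whose stabilizers are abelian and killed by $n$, and for which $\X'\smallsetminus U$ is a simple normal crossings divisor.
\end{enumerate}
\end{theorem}

We first show how to recognize a saturated blowup.

\begin{lemma}\label{lem.saturated}
Let $\X'\to\X$ be a representable partial desingularization that is an isomorphism over $U$, with coarse space $M'$. Suppose that $M'\smallsetminus U$ is the support of an effective Cartier divisor $E$ with $\cO(-E)$ ample over $M$. Then $\X'$ is the saturated blowup of $\X$ along an ideal trivial on $U$.
\end{lemma}
\begin{proof}
Let $I_m\subset\cO_\X$ be the ideal of functions whose pullbacks to $\X'$ vanish on $mE$. We show that $I_m$ works when $m$ is sufficiently large and divisible. This can be checked on finitely many connected quotient charts. So let $\X=[\Spec A/\GL_N]$ and $P=\X'\times_\X\Spec A$. The algebraic space $P$ is affine over $\X'$, hence cohomologically affine over $M'$, hence affine over $M'$.

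Replace $E$ by a multiple. Then there are finitely many sections $s_j$ of $\cO(-E)$ whose nonvanishing loci are affine and cover $M'$. Let $P_j=\Spec B_j$ be their inverse images in $P$. Since $M$ is normal, the $s_j$ are functions on $M$, and as such they vanish outside $U$. So $B_j[1/s_j]=A[1/s_j]$.

For $b\in B_j$ and large $m$, the product $s_j^mb$ lies in $A$ and extends to a section of $\cO_P(-mE)$. Thus $s_j^mb\in I_m$. As $B_j$ is finitely generated over $A$, we get $B_j=A[I_m/s_j^m]$ for large $m$. Also $I_m\cO_P=\cO_P(-mE)$. Hence $P$ maps isomorphically to the union of the charts of the blowup of $I_m$ defined by the invariant elements $s_j^m$.

It follows that $\X'$ is the inverse image of an open subspace $M'$ of the good moduli space of the saturated blowup. That space is irreducible and separated over $M$, and $M'$ is proper over $M$. So the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
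Clearly (d) implies (a), and (b) implies (c).

Suppose that $\X'$ is as in (a), and that the generic point of an arc $\gamma$ lies in the locus over which $\X'\to\X$ is an isomorphism. By \cite[Theorem 3.1]{BV}, $\gamma$ lifts to a representable morphism $\cD_m\to\X'$ for some $m$. Then $\mu_m$ embeds in a stabilizer, so $m$ divides $n$ and $n\in S(\gamma)$. This shows that (a) implies (c) and that (d) implies (b).

Assume (c). Let $\Y$ be obtained from $Y$ by taking the $n$-th root of each $D_i$. It is smooth and proper over $M$, and its stabilizers are powers of $\mu_n$. The only stratum meeting $U$ is $\Y$ itself.

Let $S\to\Y$ be an \'etale cover by a small affine scheme. The completed local ring of $S$ at a generic point of its boundary maps to the root stack $\cD_n$ of some $\gamma_i$, so it acquires an admissible lattice. Lattices over a discrete valuation ring correspond to lattices over its completion, compatibly with admissibility. We thus obtain an extension of $U\to\X$ over a big open subset of $S$. Its two pullbacks to $S\times_\Y S$ agree at the generic points of the boundary, so it descends to a big open substack of $\Y$. By Theorem \ref{thm.technical}, some model $\Y'$ maps to $\X$. Its stabilizers are subgroups of those of $\Y$.

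Let $\Y'\to\mathcal Z\to\X$ be the relative coarse moduli space \cite[Theorem 3.1]{AOV}. Over a quotient chart, $\Y'=[P/\GL_N]$ for a Deligne--Mumford stack $P$, and $\mathcal Z$ is the quotient of the coarse space of $P$ by $\GL_N$. So $\mathcal Z$ is a normal Deligne--Mumford stack, proper over $M$ and representable over $\X$. It has the same coarse space as $\Y'$, and its stabilizers are quotients of those of $\Y'$. Blow up $\mathcal Z$ away from $U$ to obtain a smooth stack $\X'$ with simple normal crossings boundary. The stabilizers of $\X'$ are subquotients of powers of $\mu_n$.

For each blowup used, including $Y\to M$, a multiple of the exceptional divisor descends to a relatively anti-ample divisor on the coarse space. A suitable positive combination of these divisors and of the pullback of $\sum D_i$ satisfies the hypothesis of Lemma \ref{lem.saturated}. This proves (d).
\end{proof}

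\begin{remark}\label{rem.orders}
The same proof allows a different root order $n_i\in S(\gamma_i)$ along each $D_i$. If the $n_i$ can be chosen pairwise coprime, then all stabilizers of $\X'$ are cyclic.
\end{remark}

\section{The semigroup of exponents}

Let $\Exp(\X)$ be the set of integers $n$ satisfying the conditions of Theorem \ref{thm.main}. It is nonempty, because Kirwan's stack exists. Let $e(\X)$ be its greatest common divisor.

\begin{definition}
Let $G$ be a reductive group over a field $\kappa$, and let $g\in G(\kappa)$ have finite order. Let $Q$ be a maximal $\kappa$-split torus in the centralizer of $g$. We write $\nu(g)$ for the least $c\ge1$ with $g^c\in Q$.
\end{definition}

All such tori are conjugate under the centralizer. So $\nu(g)$ divides $c$ exactly when $g^c$ lies in some split torus that commutes with $g$.

\begin{theorem}\label{thm.index}
Let $\X$ be as in Theorem \ref{thm.main}.
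\begin{enumerate}
\item[(i)] $\Exp(\X)$ is closed under addition. In particular, it contains all large multiples of $e(\X)$.
\item[(ii)] $e(\X)$ is the least common multiple of the integers $\nu(g)$, where $\kappa$ runs over all fields, $x$ over the polystable points of $\X(\kappa)$, and $g$ over the elements of finite order in $\Aut(x)(\kappa)$.
\item[(iii)] Every nonempty set of positive integers that is closed under addition equals $\Exp(\X)$ for some toric stack $\X$.
\end{enumerate}
\end{theorem}

We prove (i) and (ii) in Section \ref{subsec.lifts}, and (iii) in Section \ref{subsec.toric}.

\subsection{The lifts of an arc}\label{subsec.lifts}
Fix an arc $\gamma$, and put $R=\kappa[[t]]$ and $K=\kappa((t))$. Since $R$ is henselian, $\X\times_M\Spec R=[X/\GL_N]$ with $X$ affine over $R$. Embed $X$ equivariantly in a representation, with coordinates that are eigenvectors for the diagonal torus. The generic point of $\gamma$ is given by some $y\in X(K)$.

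For $b\in\GL_N(K)$ and $\alpha\in\QQ^N$, put $t^\alpha=\operatorname{diag}(t^{\alpha_i})$. Call $(b,\alpha)$ \emph{integral} if the coordinates of $x=t^\alpha by$ involve no negative powers of $t$. A lattice on $\cD_n$ has a basis of $\mu_n$-eigenvectors. Hence $n\in S(\gamma)$ if and only if there is an integral pair with $n\alpha\in\ZZ^N$. For fixed $b$, integrality is a system of linear inequalities on $\alpha$.

The \emph{central fiber} of an integral pair is $(x_0,g)$, where $x_0=x|_{t=0}\in X(\kappa)$ and $g=\exp(2\pi i\alpha)$ is a diagonal matrix of finite order. It fixes $x_0$.

A pair defines the additive norm $v\mapsto\min_i(\alpha_i+\ord(bv)_i)$ on $K^N$. If two pairs define the same norm, their matrices $t^\alpha b$ differ by an invertible matrix of Puiseux series without poles. So integrality, the classes of the $\alpha_i$ modulo $\ZZ$, and the $\GL_N(\kappa)$-orbit of the central fiber depend only on the norm. Any two such norms are split by a common basis \cite[Proposition 1.26]{BT}. We may therefore assume that any two given pairs have the same $b$.

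\begin{lemma}\label{lem.add}
$S(\gamma)$ is closed under addition.
\end{lemma}
\begin{proof}
Let $(b,\alpha)$ and $(b,\beta)$ be integral, with $m\alpha$ and $n\beta$ in $\ZZ^N$. By convexity, $(b,(m\alpha+n\beta)/(m+n))$ is integral.
\end{proof}

\begin{proposition}\label{prop.nu}
Let $(x_0,g)$ be the central fiber of an integral pair $(b,\alpha)$, and suppose that the orbit of $x_0$ is closed. Compute $\nu(g)$ in the stabilizer $G$ of $x_0$. Then $S(\gamma)$ consists of multiples of $\nu(g)$, and it contains all sufficiently large ones.
\end{proposition}
\begin{proof}
Put $c=\nu(g)$, and let $H$ be the centralizer of $g$ in $\GL_N$. Some $h\in H(\kappa)$ conjugates the split torus $Q\subset G$ into the diagonal torus. Replacing $b$ by $t^{-\alpha}ht^\alpha b\in\GL_N(K)$, we may assume that $Q$ is diagonal. Write $g^c=\exp(2\pi ic\lambda)$ with $\lambda\in X_*(Q)\otimes\QQ$. Then $c(\alpha-\lambda)\in\ZZ^N$.

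For multiples $n$ of $c$, choose $\lambda_n\in\frac1nX_*(Q)$ tending to $\lambda$. Then $n(\alpha-\lambda+\lambda_n)\in\ZZ^N$. Since $Q$ fixes $x_0$,
\[
t^{\lambda_n-\lambda}x=x_0+t^{\lambda_n-\lambda}(x-x_0).
\]
The coordinates of $x-x_0$ have positive order, so the right side has no pole for large $n$. Hence $n\in S(\gamma)$ for all large multiples $n$ of $c$.

Conversely, let $n\in S(\gamma)$. We may assume that $(b,\beta)$ is integral with $n\beta\in\ZZ^N$. Let $\lambda$ be a cocharacter that is a positive multiple of $\beta-\alpha$. Its image contains $g^n=\exp(2\pi in(\alpha-\beta))$. Since $t^{\beta-\alpha}x$ has no pole, the limit $x_1=\lim_{s\to0}\lambda(s)x_0$ exists. It lies in the closed orbit $Z$ of $x_0$, and it is fixed by $g$ and $\lambda$.

Let $H^+\subset H$ be the unipotent subgroup contracted by $\lambda$. The variety $Z^g$ is smooth, and $T_{x_1}Z^g$ is a quotient of $\operatorname{Lie}H$. The points of $Z^g$ with limit $x_1$ form a smooth $H^+$-stable variety. Its tangent space at $x_1$ is the positive weight part of $T_{x_1}Z^g$, which is a quotient of $\operatorname{Lie}H^+$. So the orbit $H^+x_1$ is open in this variety. Being $\lambda$-stable, it is the whole variety.

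Thus $\{u\in H^+:ux_0=x_1\}$ is a torsor under a unipotent group, and it has a $\kappa$-point $u$. The image of $u^{-1}\lambda u$ is a split torus of $G$ that commutes with $g$ and contains $g^n$. Hence $c$ divides $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.index}(i) and (ii)]
We have $\Exp(\X)=\bigcap_iS(\gamma_i)$, so (i) follows from Lemma \ref{lem.add}.

By \cite[Theorem 1.1]{BIS}, each $\gamma_i$ lifts to some root stack in such a way that the closed point maps to a polystable point. Let $g_i$ be the automorphism in the central fiber. By Proposition \ref{prop.nu}, $e(\X)$ divides $\lcm_i\nu(g_i)$.

It remains to show that every pair $(x,g)$ in (ii) is the central fiber of a lift of an arc, since then $\nu(g)$ divides $e(\X)$. In a quotient chart, $x$ is a $\kappa$-point of a smooth affine scheme $X$, fixed by an element $g\in\GL_N(\kappa)$ of some order $m$. Choose formal coordinates $z_j$ on $X_\kappa$ at $x$ that are eigenvectors for $g$. Setting $z_j=t^{k_j/m}$ defines a $\mu_m$-equivariant formal curve, provided that the positive integers $k_j$ lie in prescribed classes modulo $m$. Take a nonzero power series vanishing on the complement of the inverse image of $U$, and choose the $k_j$ so that it has a unique monomial of lowest weight. Then the generic point of the curve maps to $U$. The resulting morphism $\cD_m\to\X$ is the required lift.
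\end{proof}

\subsection{Unavoidable primes}
Let $m(\rho)$ be the least common multiple of the orders of the finite subgroups of $\GL_\rho(\ZZ)$. By Minkowski's theorem, its prime factors are the primes $p\le\rho+1$.

\begin{corollary}\label{cor.primes}
Suppose that the stabilizers of the closed points of $\X$ have rank at most $\rho$, and that their component groups are killed by $a$.
\begin{enumerate}
\item[(i)] $e(\X)$ divides $a^2m(\rho)$. Hence $\X$ has a partial desingularization whose stabilizer orders involve only the primes dividing $a$ and the primes $p\le\rho+1$.
\item[(ii)] If the stabilizer of a closed point contains a finite abelian $p$-group that lies in no torus, then every partial desingularization has a stabilizer of order divisible by $p$.
\end{enumerate}
\end{corollary}

Part (ii) applies to the primes dividing the order of a component group, and to the torsion primes of the stabilizers \cite{Ste}. Theorem \ref{thm.bundles} will show that the bound $\rho+1$ is sharp.

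\begin{proof}
(i) Let $g\in G(\kappa)$ have finite order, where $G=\Aut(x)$ and $x$ is polystable. By Luna's stratification, $G$ has the same rank and geometric component group as the stabilizer of some closed point. Let $T'$ be a maximal $\kappa$-torus in the centralizer of $g$. The centralizer $T$ of $T'$ in $G^0$ is a maximal torus \cite[Th\'eor\`eme 1.8]{DM}, and it contains $g^a$.

The homomorphism $\tau\mapsto\prod_{j=0}^{a-1}g^j\tau g^{-j}$ maps $T$ onto a torus that commutes with $g$ and with $T'$. Its image therefore lies in $T'$, so $g^{a^2}\in T'(\kappa)$. Write $g^{a^2}=\lambda(\zeta)$, with $\zeta\in\CC$ a root of unity and $\lambda$ a geometric cocharacter of $T'$. Let $\Pi$ be the image of the Galois group in the automorphisms of the cocharacter lattice. The cocharacter $\sum_{\sigma\in\Pi}\sigma\lambda$ is defined over $\kappa$ and takes the value $g^{a^2|\Pi|}$ at $\zeta$. Hence $\nu(g)$ divides $a^2m(\rho)$, and Theorem \ref{thm.index} gives the first assertion. For the second, take $n$ to be a large power of $a^2m(\rho)$. (If this number is $1$, then $\X=U$.)

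(ii) We use the fixed point method of Reichstein and Youssin \cite{RY}. Let $G$ be the stabilizer, and let $B\times\langle g\rangle\subset G$, with $g\ne1$, be a minimal abelian $p$-subgroup that lies in no torus. Then $B$ lies in a torus. Let $W$ be a faithful representation of $B$, and twist the closed point by the $B$-torsor $\CC(W)$ over $\kappa=\CC(W)^B$. This gives a polystable $\kappa$-point with automorphism $g$.

Suppose that $p$ does not divide $e(\X)$. Then $\nu(g)=1$, so the twisted group has a cocharacter taking the value $g$ at a root of unity $\zeta$. This is a $B$-equivariant rational map from $W$ to a conjugacy class $C$ of cocharacters of $Z_G(g)^0$, all satisfying $\lambda(\zeta)=g$. The class $C$ fibers over a flag variety, and the fibers are torsors under unipotent groups. By \cite[Proposition A.2]{RY}, $B$ has a fixed point in the flag variety. As $B$ is finite and the characteristic is zero, it also fixes some $\lambda$ in the fiber over that point. Every maximal torus of $Z_G(B)^0$ contains $B$. One that contains the image of $\lambda$ also contains $g$, a contradiction.
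\end{proof}

\subsection{Toric stacks}\label{subsec.toric}
Let $\mathbf\Sigma=(N,\Sigma,(v_i))$ be a stacky fan as in \cite{EM}, with $N$ free and the $v_i$ nonzero. The toric stack $\X(\mathbf\Sigma)$ satisfies the hypotheses of Theorem \ref{thm.main}.

\begin{proposition}\label{prop.toric}
We have $n\in\Exp(\X(\mathbf\Sigma))$ if and only if, for every cone $\sigma\in\Sigma$, the monoid generated by the $v_i$ in $\sigma$ contains $n(\sigma\cap N)$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm.main} it suffices to consider arcs with generic point in the torus $T_N$. Such an arc has an order vector $w\in N\cap|\Sigma|$, and every such vector occurs. If $X(\widetilde\Sigma)$ is the Cox space, then
\[
\X(\mathbf\Sigma)=[(X(\widetilde\Sigma)\times T_N)/\Gm^{\Sigma(1)}].
\]
So a lift to $\cD_n$ is a choice of orders of vanishing $q_i\in\frac1n\ZZ_{\ge0}$ for the Cox coordinates, such that $\sum q_iv_i=w$ and the $v_i$ with $q_i>0$ lie in one cone. These $v_i$ then lie in the smallest cone containing $w$.
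\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.index}(iii)]
The given semigroup $S$ has finitely many generators $a_1,\dots,a_l$. Let $N$ have basis $w,v_1,\dots,v_l$, and put $v_i'=a_iw-v_i$. The vectors $v_i,v_i'$ span the $2l$ rays of a cone $\sigma$ over a cross-polytope. Let $\mathbf\Sigma$ be the resulting stacky fan with one maximal cone.

If $nw$ is a sum of these vectors, then $v_i$ and $v_i'$ occur equally often, so $n\in S$. Conversely, let $z=\sum(p_iv_i+q_iv_i')$ be a lattice point, with $p_i,q_i\ge0$ real. Then $p_i-q_i\in\ZZ$. So $z$ is a sum of some of the $v_i$ and $v_i'$ and of $mw$, where $m=\sum\min(p_i,q_i)a_i$ is a nonnegative integer. If $n\in S$, then $nw$ lies in the monoid, and hence so does $nz$. Proposition \ref{prop.toric} gives $\Exp(\X(\mathbf\Sigma))=S$.
\end{proof}

\begin{example}\label{ex.quadric}
Take $l=2$ in this construction. The procedure of \cite{EM} subdivides at $(a_1+a_2)w$, so it creates a stabilizer of order $a_1+a_2$. For $(a_1,a_2)=(1,p-1)$ this order is $p$, although $1\in\Exp$. For $(a_1,a_2)=(2,3)$ the order is $5$. In that case there is a partial desingularization of exponent $2$ and another of exponent $3$, but none of exponent $1$.

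For $(a_1,a_2)=(1,1)$, the moduli space is the quadric cone and $1\in\Exp$. The involution exchanging the two indices fixes the arc $t^w$. It exchanges the two lifts of this arc to $\X$, which correspond to $w=v_1+v_1'$ and $w=v_2+v_2'$. On the other hand, the arc lifts uniquely to any partial desingularization with trivial stabilizers. So the involution lifts to no such partial desingularization. Thus the optimal exponent cannot be attained by a construction that is compatible with isomorphisms.
\end{example}

\subsection{Vector bundles on a curve}
Let $C$ be a smooth projective curve of genus at least two. Let $\mathcal M$ be the stack of semistable bundles of rank $r$ and degree $d$ on $C$, and let $\X$ be its rigidification by the scalars. Then $\X$ satisfies the hypotheses of Theorem \ref{thm.main}, and $U$ is the moduli space of stable bundles.

\begin{theorem}\label{thm.bundles}
Let $h=\gcd(r,d)$. Then $\Exp(\X)$ is the set of positive multiples of $h$. On the other hand, Kirwan's stack has a cyclic stabilizer of order $l$ for every $l\le h$.
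\end{theorem}
\begin{proof}
Let $F_0$ be stable of rank $r/h$ and degree $d/h$. The point $F_0^{\oplus h}$ has stabilizer $\PGL_h$. Twist it by the symbol division algebra $D=(u_1,u_2)_h$ over $\kappa=\CC(u_1,u_2)$. The automorphism group of the twist is anisotropic, and its group of points $D^*/\kappa^*$ contains an element $g$ of order $h$. So $\nu(g)=h$, and $h$ divides $e(\X)$.

Next let $\gamma$ be an arc. The obstruction to lifting its generic point to $\mathcal M$ is a Brauer class over $\kappa((t))$. It is killed by $h$, since the determinant of a fiber and the determinant of cohomology are line bundles on $\mathcal M$ whose weights have greatest common divisor $h$. It is split by $\kappa'((t))$ for some finite Galois extension $\kappa'/\kappa$, with group $\Pi$. So there is a bundle $F$ over $\kappa'((t))$ with isomorphisms $\varphi_\sigma\colon\sigma^*F\to F$, for $\sigma\in\Pi$, that compose correctly up to a scalar $2$-cocycle $c$ representing the class.

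Put $R'=\kappa'[[s]]$ with $s^h=t$, and $\Gamma=\Pi\times\mu_h$. Then $\cD_h=[\Spec R'/\Gamma]$. Pull back $F$ to $\kappa'((s))$, and inflate $\varphi$ and $c$ to $\Gamma$. The cocycle $\ord_s(c)=h\ord_t(c)$ is a coboundary. After rescaling the $\varphi_\sigma$ by powers of $s$, the values of $c$ are therefore units of $R'$.

Extend $F$ to a bundle on $C_{R'}$, and replace the extension by the reflexive hull of the sum of its transforms under the $\varphi_\sigma$. The result is a bundle preserved by all $\varphi_\sigma$. Langton's algorithm \cite[proof of Theorem 2.B.1]{HL} makes the special fiber semistable by elementary modifications along maximal destabilizing subsheaves. These are canonical, so each step is again preserved by the $\varphi_\sigma$. We obtain a $\Gamma$-equivariant $R'$-point of $\X$. Hence $h\in S(\gamma)$, which proves the first assertion.

For $2\le l\le h$, choose a polystable bundle $F_1\oplus\dots\oplus F_l$ with distinct stable summands. Its stabilizer is $\Gm^l/\Gm$. Near this point, Kirwan's procedure begins by blowing up a center with normal space $\bigoplus_{i\ne j}\operatorname{Ext}^1(F_i,F_j)$, and all these summands are nonzero. A normal vector supported exactly on the indices $(i,i+1)$, for $i\in\ZZ/l$, defines a properly stable point of the exceptional divisor. Its stabilizer is $\mu_l$, and the later blowups do not affect it.
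\end{proof}

If $h=p$ is prime, the closed points of $\X$ have connected stabilizers of rank at most $p-1$, and $e(\X)=p$. So the bound on primes in Corollary \ref{cor.primes}(i) is attained for every prime.

\end{document}
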